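\documentclass[10pt]{article}

\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}

\title{Kushnirenko's bound for lacunary polynomials \\ on a trinomial curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{teor}{Theorem}[section]
\newtheorem{coro}[teor]{Corollary}
\newtheorem{lema}[teor]{Lemma}
\newtheorem{obse}[teor]{Remark}
\newtheorem{prop}[teor]{Proposition}
\newtheorem{defi}[teor]{Definition}

\newenvironment{demo}[1][]{{\bf Proof #1: }}{\hfill $\Box$}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\maketitle

\begin{abstract}
A sum of $t$ terms $c\,x^{a}(1-x)^{b}$ with real exponents is shown to have at most $2t-2$ roots in $(0,1)$, whatever its coefficients, provided that distinct values of $a$, and distinct values of $b$, are at least $Ct^{9}$ apart. This is exactly the bound conjectured by Kushnirenko for a trinomial and a polynomial with $t$ terms, and it is attained. The conjecture is false without a gap condition, and the known general bounds are cubic. The same method gives a bound linear in $t$, under a gap condition, on every real plane curve that is non-singular in the positive quadrant.
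\end{abstract}

\bigskip

\section{Introduction}

By Descartes' Rule of Signs, a real polynomial in one variable with $t$ terms has at most $t-1$ positive roots, counted with multiplicities. The coefficients are arbitrary, and the exponents may be any real numbers.

\bigskip

For two equations in two unknowns with $s$ and $t$ terms, Kushnirenko conjectured the bound $(s-1)(t-1)$ on the number of non-degenerate positive solutions. A.\ Khovanskii \cite{Kho91} proved that a bound in terms of the number of monomials exists in any dimension. His bound, and its improvement by F.\ Bihan and F.\ Sottile \cite{BS07}, are exponential in the square of that number.

\bigskip

The first difficult case is $s=3$, where B.\ Haas \cite{Haas02} refuted the conjecture by finding two trinomials with five common positive roots. A monomial change of variables reduces this case to counting the roots in $(0,1)$ of
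\begin{equation}\label{suma}
g(x)=\sum_{i=1}^{t}c_{i}\,x^{a_{i}}(1-x)^{b_{i}},\qquad a_{i},b_{i},c_{i}\in\mathbb{R}.
\end{equation}
In this way T.Y.\ Li, J.M.\ Rojas and X.\ Wang \cite{LRW03} obtained the bound $2^{t}-2$. P.\ Koiran, N.\ Portier and S.\ Tavenas \cite{KPT15a} reduced it to $O(t^{3})$ by means of Wronskians, and the refinements in \cite{MR23} and \cite{ET24} are also cubic. Even for the multiplicity of a single root, the recent bound of J.\ Mousseau \cite{Mou26} is quadratic.

\bigskip

The conjectured value $2t-2$ is correct when all the $a_{i}$ and $b_{i}$ are integers. This is due to M.\ Avenda\~no \cite{Ave07}, who used the fact that multiplication by $1+x$ creates no changes of sign. A.\ Kalai, A.\ Moitra and G.\ Valiant \cite{KMV10} found the same value for combinations of $t$ Gaussians, using the corresponding property of the heat equation. Both proofs need an operator that never increases the number of sign changes, and non-integral powers of $1+x$ do not provide one.

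\bigskip

Our main result says that Kushnirenko's bound for (\ref{suma}) can only fail because of small non-zero differences between exponents.

\begin{teor}\label{principal}
There is an absolute constant $C$ with the following property. Let $g$ be as in {\rm(\ref{suma})}, with distinct pairs $(a_{i},b_{i})$ and coefficients not all zero. Suppose that each of the numbers $|a_{i}-a_{j}|$ and $|b_{i}-b_{j}|$ is either $0$ or at least $Ct^{9}$. Then $g$ has at most $2t-2$ roots in $(0,1)$, counted with multiplicities.
\end{teor}

The bound is sharp for every $t$. No upper bound on the exponents and no general position is required. Nothing is assumed about the coefficients either, so many terms may have the same size and cancel to high order. In particular, Kushnirenko's conjecture for $s=3$ becomes true for \emph{every} support of size $t$ after a dilation by a factor polynomial in $t$ and in the degree of the trinomial (Corollary \ref{dilatacion}).

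\bigskip

On a curve of degree $d$, a polynomial with $t$ terms and finitely many real zeroes has $O(d^{3}t+d^{2}t^{3})$ of them \cite{KPT15b}. Our method gives a linear bound here as well. We write $\operatorname{Log}(x,y)=(\log x,\log y)$.

\begin{teor}\label{curvas}
Let $F\in\mathbb{R}[x,y]$, and suppose that $\nabla F$ does not vanish on $\Gamma=\{F=0\}\cap\mathbb{R}_{>0}^{2}$. There are a constant $K$ and a finite set $\mathcal{L}$ of non-zero linear forms on $\mathbb{R}^{2}$, depending only on $F$, with the following properties. Let $f\in\mathbb{R}[x,y]$ have $t\geqslant1$ terms, with exponent vectors $\omega_{1},\ldots,\omega_{t}$, and degree at most $D$, where $D\geqslant1$.
\begin{enumerate}
\item If $|\ell(\omega_{i}-\omega_{j})|\geqslant Kt^{9}D^{3/5}$ for all $i\neq j$ and all $\ell\in\mathcal{L}$, then $f$ has at most $Kt$ zeroes on $\Gamma$.
\item If the curvature of $\operatorname{Log}\Gamma$ vanishes nowhere, then the forms have integer coefficients, and the same conclusion holds as soon as each $|\ell(\omega_{i}-\omega_{j})|$ is either $0$ or at least $Kt^{9}$.
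\end{enumerate}
\end{teor}

The first condition fails only for a proportion $O(t^{11}D^{-2/5})$ of the supports. The second part applies, for instance, to $y=p(x)$ when $p$ has positive coefficients and is not a monomial. We do not obtain a subcubic bound for all exponents: supports in which many differences are small remain outside the reach of this paper.

\bigskip

As in \cite{Ave07} and \cite{KMV10}, we sort the terms by one exponent and allow two roots for each term. We do this by adding a companion to each term, and we prove that the Wronskians of the enlarged family have no roots at all. A formula of Harish-Chandra \cite{HC57} expresses these Wronskians through polynomials on Hermitian matrices. There a term and its companion contribute a square, or nearly one, and a large gap acts almost as a step of Dyson's matrix Brownian motion \cite{Dys62}. The idea that large real powers can replace integer ones is suggested by S.\ Karlin's theorem \cite{Kar64} that the kernel $(x-y)_{+}^{\delta}$ is totally positive up to an order that grows with $\delta$.

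\section{Proof of Theorem \ref{principal}}

We fix $t\geqslant1$. Let $\mathcal{H}_{n}$ be the real space of $n\times n$ Hermitian matrices, with inner product $\tr(HH')$ and operator norm $\|\cdot\|$. Scalars are identified with scalar matrices, and $H\geqslant\alpha$ means that all the eigenvalues of $H$ are at least $\alpha$. We use the $n^{2}$ orthonormal coordinates $H_{ii}$, $\sqrt{2}\operatorname{Re}H_{ij}$ and $\sqrt{2}\operatorname{Im}H_{ij}$, $i<j$. If $E_{\nu}$ is the corresponding basis and $D_{\nu}$ are the partial derivatives, we set $\mathbf{D}=\sum_{\nu}E_{\nu}D_{\nu}$. For $\lambda\in\mathbb{R}^{n}$ we write $\Delta(\lambda)=\prod_{i<j}(\lambda_{j}-\lambda_{i})$ and $\partial_{i}=\partial/\partial\lambda_{i}$.

\begin{defi}
For $0\leqslant n\leqslant 2t$, let $\mathcal{P}_{n}$ be the space of real symmetric polynomials in $\lambda_{1},\ldots,\lambda_{n}$ of degree at most $2t-n$ in each variable. Evaluating at the eigenvalues, we also regard them as polynomials on $\mathcal{H}_{n}$. For $P\in\mathcal{P}_{n}$ and $f_{1},\ldots,f_{n}\in\mathbb{R}[[z]]$ we set
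$$[P;f_{1},\ldots,f_{n}]=\bigl(f_{1}(\partial_{1})\cdots f_{n}(\partial_{n})(\Delta P)\bigr)(0).$$
For $\varphi=\sum_{m\geqslant1}\varphi_{m}z^{m}\in\mathbb{R}[[z]]$ we set $T_{\varphi}=\exp\bigl(\sum_{m\geqslant1}\varphi_{m}\tr\mathbf{D}^{m}\bigr)$.
\end{defi}

All these series act on polynomials as finite sums.

\begin{obse}\label{grados}
Every $P\in\mathcal{P}_{n}$ has total degree at most $n(2t-n)\leqslant t^{2}$. It is a polynomial of degree at most $2t$ in the coefficients of the characteristic polynomial of $H$, so its degree in each coordinate of $\mathcal{H}_{n}$ is at most $4t$.
\end{obse}

\begin{lema}\label{reglas}
Let $L=(f_{1},\ldots,f_{n})$ be a list of power series.
\begin{enumerate}
\item[\rm(a)] $[1;L]$ is the Wronskian of $L$ at $z=0$.
\item[\rm(b)] If $P\in\mathcal{P}_{n}$, then $T_{\varphi}P\in\mathcal{P}_{n}$ and $[P;e^{\varphi}L]=[T_{\varphi}P;L]$.
\item[\rm(c)] If $P\in\mathcal{P}_{n+r}$ and $\gamma\in\mathbb{R}^{r}$, then $[P;L,e^{\gamma_{1}z},\ldots,e^{\gamma_{r}z}]=(-1)^{nr}\Delta(\gamma)[Q;L]$, where
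$$Q(H)=P(H\oplus\diag\gamma)\prod_{i=1}^{r}\det(H-\gamma_{i})\in\mathcal{P}_{n}.$$
\item[\rm(d)] If $P\in\mathcal{P}_{n+2}$ and $\gamma\in\mathbb{R}$, then $[P;L,e^{\gamma z},ze^{\gamma z}]=[Q;L]$, where
$$Q(H)=P(H\oplus\diag(\gamma,\gamma))\det(H-\gamma)^{2}\in\mathcal{P}_{n}.$$
\end{enumerate}
\end{lema}
\begin{demo}
Part (a) follows from $\Delta=\det(\lambda_{j}^{i-1})$. Harish-Chandra's formula for radial parts \cite{HC57} states that, for a unitarily invariant polynomial $P$ on $\mathcal{H}_{n}$,
$$\Delta(\lambda)\cdot\bigl((\tr\mathbf{D}^{m})P\bigr)(\diag\lambda)=(\partial_{1}^{m}+\cdots+\partial_{n}^{m})(\Delta P)(\lambda).$$
Hence $\Delta\cdot T_{\varphi}P=e^{\varphi(\partial_{1})}\cdots e^{\varphi(\partial_{n})}(\Delta P)$. Since differentiation raises no partial degree, this gives (b).

Applying $e^{\gamma\partial_{i}}$ and setting $\lambda_{i}=0$ amounts to setting $\lambda_{i}=\gamma$, which gives (c). In (d) we differentiate once in $\lambda_{n+2}$ and set $\lambda_{n+1}=\lambda_{n+2}=\gamma$. The only surviving term is the one in which the derivative falls on the factor $\lambda_{n+2}-\lambda_{n+1}$ of $\Delta$.
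\end{demo}

\bigskip

We shall use two known inequalities. The first is Freud's \cite{Fre71}: there is an absolute constant $C_{0}$ such that every $p\in\mathbb{R}[s]$ of degree at most $d$ satisfies
\begin{equation}\label{freud}
\int_{\mathbb{R}}|p'(s)|\,e^{-s^{2}/2}\,ds\leqslant C_{0}\sqrt{d}\int_{\mathbb{R}}|p(s)|\,e^{-s^{2}/2}\,ds.
\end{equation}
The second is hypercontractivity \cite[Theorem 5.10]{Jan97}: a polynomial $Y$ of degree at most $N$ in jointly Gaussian variables satisfies $(\E Y^{4})^{1/4}\leqslant3^{N/2}(\E Y^{2})^{1/2}$. By H\"older's inequality, it implies
\begin{equation}\label{hiper}
(\E Y^{2})^{1/2}\leqslant3^{N}\,\E|Y|.
\end{equation}

The following lemma takes the place of the count of sign changes. It shows that $T_{\varphi}$ turns an almost non-negative polynomial into a positive one when the quadratic term of $\varphi$ dominates the higher ones.

\begin{lema}\label{suavizado}
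There is an absolute constant $C_{1}\geqslant1$ with the following property. Let $\sigma,\rho>0$ satisfy $\sigma\rho\geqslant C_{1}t^{9/2}$, and let
$$\varphi=\mu z+\frac{\sigma^{2}}{2}z^{2}+\sum_{m\geqslant3}\varphi_{m}z^{m},\qquad|\varphi_{m}|\leqslant\sigma^{2}\rho^{2-m}.$$
Let $0\neq P\in\mathcal{P}_{n}$ and $H_{0}\in\mathcal{H}_{n}$. Suppose that for every $H$ with $\|H-H_{0}-\mu\|\leqslant6t\sigma$ there is an $H'$ with $\|H'-H\|\leqslant1/\rho$ and $P(H')\geqslant0$. Then $(T_{\varphi}P)(H_{0})>0$.
\end{lema}
\begin{demo}
Let $X\in\mathcal{H}_{n}$ have independent centered Gaussian coordinates of variance $\sigma^{2}$, and put $H=H_{0}+\mu+X$. The operator $\tr\mathbf{D}$ is the derivative in the direction of the identity matrix, and $\tr\mathbf{D}^{2}$ is the Laplacian. Therefore
$$(T_{\varphi}P)(H_{0})=\E\,(e^{R}P)(H),\qquad R=\sum_{m\geqslant3}\varphi_{m}\tr\mathbf{D}^{m}.$$
Consider the norm $|Q|_{1}=\E|Q(H)|$ on the space of polynomials of degree at most $4t$ in each coordinate. This space is stable under differentiation, and contains $P$ by Remark \ref{grados}. Applying (\ref{freud}) to one coordinate, with the others fixed, we get
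$$|D_{\nu}Q|_{1}\leqslant\varepsilon\rho\,|Q|_{1},\qquad\varepsilon=\frac{2C_{0}\sqrt{t}}{\sigma\rho}.$$

We first estimate $R$. The operator $\tr\mathbf{D}^{m}$ is a sum of $n^{m}$ products of $m$ entries of $\mathbf{D}$. Each entry is a combination of at most two $D_{\nu}$ with coefficients of modulus at most $1$. So $\tr\mathbf{D}^{m}$ has norm at most $(2n\varepsilon\rho)^{m}$. If $C_{1}$ is large, then $2n\varepsilon\leqslant4t\varepsilon\leqslant1/2$, and the norm of $R$ is at most
$$\sigma^{2}\rho^{2}\sum_{m\geqslant3}(4t\varepsilon)^{m}\leqslant2\sigma^{2}\rho^{2}(4t\varepsilon)^{3}=\frac{1024\,C_{0}^{3}\,t^{9/2}}{\sigma\rho}\leqslant\frac{1024\,C_{0}^{3}}{C_{1}}.$$
Thus, for $C_{1}$ large, $|e^{R}P-P|_{1}\leqslant|P|_{1}/10$.

Next we estimate $P_{-}=\max(-P,0)$. Let $B$ be the event $\tr X^{2}>36t^{2}\sigma^{2}$. Outside $B$ we have $\|X\|\leqslant6t\sigma$, so the hypothesis provides a matrix $H'$ with $P(H')\geqslant0$ whose coordinates differ from those of $H$ by at most $2/\rho$. Taylor's formula gives
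$$P_{-}(H)\leqslant|P(H')-P(H)|\leqslant\sum_{k\neq0}\frac{(2/\rho)^{|k|}}{k!}\,|D^{k}P(H)|,$$
where $k$ runs over the multi-indices in $n^{2}$ variables. The expectation of the last sum is at most $(e^{2n^{2}\varepsilon}-1)|P|_{1}$. Since $2n^{2}\varepsilon\leqslant16C_{0}/C_{1}$, this is at most $|P|_{1}/10$ for $C_{1}$ large.

On the other hand, $\E\exp(\tr X^{2}/(4\sigma^{2}))=2^{n^{2}/2}\leqslant4^{t^{2}}$, so $B$ has probability at most $4^{t^{2}}e^{-9t^{2}}$. By the Cauchy--Schwarz inequality, (\ref{hiper}) and Remark \ref{grados},
$$\E\bigl(|P(H)|\,\mathbf{1}_{B}\bigr)\leqslant(6e^{-9/2})^{t^{2}}|P|_{1}\leqslant|P|_{1}/10.$$
Hence $\E P_{-}(H)\leqslant|P|_{1}/5$. As $P=|P|-2P_{-}$, we obtain
$$(T_{\varphi}P)(H_{0})\geqslant|P|_{1}-2\,\E P_{-}(H)-|e^{R}P-P|_{1}\geqslant|P|_{1}/2,$$
which is positive because $P\neq0$.
\end{demo}

\bigskip

We take $C=(64C_{1})^{2}$ and write $e_{i}=x^{a_{i}}(1-x)^{b_{i}}$.

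\begin{prop}\label{wronskianos}
Suppose that the exponents satisfy the hypothesis of Theorem \ref{principal}. Let $\mathcal{F}$ be a non-empty family consisting of the pairs $e_{j},xe_{j}$ for $j$ in a set $J\subseteq\{1,\ldots,t\}$, and possibly of one more function $e_{k}$, $k\notin J$. In the latter case, assume that $a_{k}\leqslant a_{j}$ for all $j\in J$, or that $b_{k}\leqslant b_{j}$ for all $j\in J$. Then the Wronskian of $\mathcal{F}$ has no root in $(0,1)$.
\end{prop}
\begin{demo}
The substitution $x\mapsto1-x$ exchanges the two exponents, and $e_{j},(1-x)e_{j}$ span the same plane as $e_{j},xe_{j}$. The statement is therefore symmetric, and it is enough to consider a point $x_{0}\in[1/2,1)$.

Put $x=x_{0}e^{z}$ and $\xi=x_{0}/(1-x_{0})\geqslant1$. Up to a constant factor, $x^{a}(1-x)^{b}$ becomes $e^{az-b\psi(z)}$, where
$$\psi(z)=-\log\bigl(1-\xi(e^{z}-1)\bigr)=\xi z+\frac{\xi(1+\xi)}{2}z^{2}+\sum_{m\geqslant3}\psi_{m}z^{m}.$$
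For $|z|\leqslant1/(4\xi)$ we have $\xi|e^{z}-1|<1/2$ and hence $|\psi(z)|<1$. Cauchy's estimates give $|\psi_{m}|\leqslant(4\xi)^{m}\leqslant\xi^{2}(64\xi)^{m-2}$ for $m\geqslant3$. It follows that, for every $\delta\geqslant Ct^{9}$, the series $\varphi=\delta\psi$ is as in Lemma \ref{suavizado}, with
$$\mu=\delta\xi,\qquad\sigma^{2}=\delta\xi(1+\xi),\qquad\rho=\frac{1}{64\xi}.$$
Indeed, $\sigma\rho\geqslant\sqrt{\delta}/64\geqslant C_{1}t^{9/2}$. Since $\sigma\leqslant\sqrt{2\delta}\,\xi$ and $\delta\geqslant72t^{2}$, we also have
\begin{equation}\label{deriva}
\mu\geqslant6t\sigma\qquad\text{and}\qquad1/\rho\geqslant1.
\end{equation}

Let $\alpha$ be the smallest exponent of $x$ in $\mathcal{F}$, and let $\beta_{1}<\cdots<\beta_{s}$ be the exponents of $1-x$. Let $G_{l}$ be the list of those $\gamma$ for which $x^{\gamma}(1-x)^{\beta_{l}}$ is in $\mathcal{F}$. By the gap condition its entries are distinct. Define lists of power series by
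$$L_{1}=(e^{\gamma z})_{\gamma\in G_{1}},\qquad L_{l}=\bigl(e^{(\beta_{l}-\beta_{l-1})\psi}L_{l-1},\ (e^{\gamma z})_{\gamma\in G_{l}}\bigr),$$
and let $n_{l}$ be the length of $L_{l}$. Up to order and constant factors, $L_{s}$ is $e^{\beta_{s}\psi}\mathcal{F}$. The vanishing of a Wronskian at a point is not affected by a change of local coordinate or by a common non-vanishing factor. So, by Lemma \ref{reglas}(a), we must show that $[1;L_{s}]\neq0$.

We claim that for $l=s,\ldots,1$ there is a $P_{l}\in\mathcal{P}_{n_{l}}$ such that
\begin{equation}\label{induccion}
[1;L_{s}]=\pm[P_{l};L_{l}]\qquad\text{and}\qquad P_{l}(H)>0\ \text{ whenever }H\geqslant\alpha.
\end{equation}
We start with $P_{s}=1$. Given $P_{l}$ with $l\geqslant2$, put $\delta=\beta_{l}-\beta_{l-1}\geqslant Ct^{9}$ and
$$Q(H)=P_{l}(H\oplus\diag G_{l})\prod_{\gamma\in G_{l}}\det(H-\gamma),\qquad P_{l-1}=|\Delta(G_{l})|\,T_{\delta\psi}Q.$$
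Parts (c) and (b) of Lemma \ref{reglas} give $[P_{l};L_{l}]=\pm[P_{l-1};L_{l-1}]$.

It remains to check positivity. The list $G_{l}$ consists of pairs $a_{j},a_{j}+1$, and possibly of $a_{k}$. If $a_{k}$ occurs, then $b_{k}=\beta_{l}$ is not minimal, so $a_{k}=\alpha$. Consequently $Q(H')\geqslant0$ whenever $H'\geqslant\alpha$ has no eigenvalue in the disjoint intervals $(a_{j},a_{j}+1)$ given by these pairs. Also $Q\neq0$, because it is positive at large scalar matrices.

Now let $H_{0}\geqslant\alpha$ and $\|H-H_{0}-\mu\|\leqslant6t\sigma$. By (\ref{deriva}) we have $H\geqslant\alpha$. Moving each eigenvalue of $H$ that lies in one of the intervals to the right endpoint, we get a matrix $H'$ with $\|H'-H\|\leqslant1\leqslant1/\rho$ and $Q(H')\geqslant0$. Lemma \ref{suavizado} yields $P_{l-1}(H_{0})>0$, and the claim follows.

Finally, $[P_{1};L_{1}]=\Delta(G_{1})\,P_{1}(\diag G_{1})$, which is not zero by (\ref{induccion}).
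\end{demo}

\bigskip

To pass from Wronskians to roots we need the following classical criterion \cite{Pol22}.

\begin{teor}\label{polya}
{\bf (P\'olya)} Let $f_{1},\ldots,f_{n}$ be real analytic on an interval. If the Wronskian of $f_{1},\ldots,f_{k}$ has no root there for $k=1,\ldots,n$, then every non-trivial linear combination of the $f_{i}$ has at most $n-1$ roots in the interval, counted with multiplicities.
\end{teor}

\begin{demo}[of Theorem \ref{principal}]
Number the terms so that $a_{1}\geqslant\cdots\geqslant a_{t}$, and consider the $2t-1$ functions
\begin{equation}\label{lista}
e_{1},\ xe_{1},\ e_{2},\ xe_{2},\ \ldots,\ e_{t-1},\ xe_{t-1},\ e_{t}.
\end{equation}
Proposition \ref{wronskianos} applies to every initial segment of this list. Since $g$ is a non-trivial combination of its members, Theorem \ref{polya} bounds the number of roots by $2t-2$.
\end{demo}

\begin{obse}
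The bound is attained. For a real number $M\geqslant Ct^{9}$ and $p_{j}=j/t$, the function
$$g(x)=-1+2\sum_{j=1}^{t-1}\Bigl(\frac{x}{p_{j}}\Bigr)^{Mj}\Bigl(\frac{1-x}{1-p_{j}}\Bigr)^{M(t-j)}$$
satisfies the gap condition and is positive at $p_{1},\ldots,p_{t-1}$. At any other point of $(0,1)$ it tends to $-1$ as $M\to\infty$. So it has $2t-2$ roots when $M$ is large.
\end{obse}

\begin{coro}\label{dilatacion}
Let $h\in\mathbb{R}[x,y]$ be a trinomial whose Newton polygon has area $q/2>0$, and let $f\in\mathbb{R}[x,y]$ be any polynomial with $t$ terms. For every $M\geqslant Cqt^{9}$, the system $h(x,y)=f(x^{M},y^{M})=0$ has at most $(3-1)(t-1)$ positive solutions.
\end{coro}
\begin{demo}
If $h$ has a positive zero, then $\pm h=m_{0}-m_{1}-m_{2}$, where the $m_{i}$ are monomials with positive coefficients. The functions $m_{1}/m_{0}$ and $m_{2}/m_{0}$ are coordinates on the positive quadrant, and their sum is $1$ on $h=0$. In these coordinates the exponents of $f(x^{M},y^{M})$ lie in $(M/q)\mathbb{Z}^{2}$, so Theorem \ref{principal} applies.
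\end{demo}

\begin{coro}
Suppose that $g\not\equiv0$, and that the gap condition of Theorem \ref{principal} holds after deleting $m<t$ of its terms. Then $g$ has at most $2t-2+4mt^{2}$ distinct roots in $(0,1)$.
\end{coro}
\begin{demo}
Form the list (\ref{lista}) for the remaining terms. Append at most $m$ deleted terms to get a linearly independent list $f_{1},\ldots,f_{n}$, $n\leqslant2t-1$, whose span contains $g$. Let $W_{k}$ be the Wronskian of its first $k$ members. Up to powers of $x$ and $1-x$, it is a non-zero polynomial of degree at most $k(k-1)/2<2t^{2}$. By Proposition \ref{wronskianos}, at most $m$ of the $W_{k}$ have roots in $(0,1)$.

After truncating the list and replacing its last member by $g$ minus the sum of the others, we may assume that $g=f_{1}+\cdots+f_{n}$. This changes the last Wronskian only by a non-zero constant. We conclude by \cite[Theorem 9]{KPT15a}, which gives $Z(f_{1}+\cdots+f_{n})\leqslant n-1+2\sum_{k}Z(W_{k})$ for linearly independent analytic functions, where $Z$ counts distinct roots.
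\end{demo}

\section{Counting zeroes on other curves}

The argument above uses only that $\psi$ is convex and that its second derivative controls the higher ones.

\begin{prop}\label{convexo}
Let $\psi$ be real analytic on an open interval $I$, and let $\kappa>0$. Suppose that for every $u\in I$ there is a $\rho>0$ such that
\begin{equation}\label{regular}
\psi''(u)\rho^{2}\geqslant\kappa\qquad\text{and}\qquad\frac{|\psi^{(m)}(u)|}{m!}\leqslant\psi''(u)\rho^{2-m}\quad\text{for all }m\geqslant3.
\end{equation}
Let $(a_{1},b_{1}),\ldots,(a_{t},b_{t})\in\mathbb{R}^{2}$ be distinct, with each $|b_{i}-b_{j}|$ either $0$ or at least $C_{1}^{2}t^{9}/\kappa$. Then every non-trivial real combination of the functions $e_{i}=e^{a_{i}u-b_{i}\psi(u)}$ has at most $2t-2$ roots in $I$, counted with multiplicities.
\end{prop}
\begin{demo}
Assume that $b_{1}\geqslant\cdots\geqslant b_{t}$, and let $\mathcal{F}$ be an initial segment of $e_{1},ue_{1},e_{2},ue_{2},\ldots,e_{t}$. By Theorem \ref{polya}, we only have to show that its Wronskian does not vanish at a given $u_{0}\in I$.

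Put $u=u_{0}+z$ and $\chi(z)=\psi(u_{0}+z)-\psi(u_{0})$, and replace each $ue_{j}$ by $ze_{j}$. Let $\beta_{1}<\cdots<\beta_{s}$ be the values of $b_{j}$ in $\mathcal{F}$. We form lists $L_{l}$ as in Proposition \ref{wronskianos}. Here $L_{l}$ consists of $e^{(\beta_{l}-\beta_{l-1})\chi}L_{l-1}$ followed by the pairs $e^{a_{j}z},ze^{a_{j}z}$ with $b_{j}=\beta_{l}$. These $a_{j}$ are distinct. An unpaired function can occur only in $L_{1}$, where we place it first.

Start with $P_{s}=1$, and suppose that $l\geqslant2$ and $P_{l}$ is positive everywhere. Repeated use of Lemma \ref{reglas}(d) gives $[P_{l};L_{l}]=[Q;e^{\delta\chi}L_{l-1}]$, where $\delta=\beta_{l}-\beta_{l-1}$ and $Q(H)$ is the product of $\prod_{j}\det(H-a_{j})^{2}$ and a positive polynomial. Lemma \ref{suavizado} applies with $\sigma^{2}=\delta\psi''(u_{0})$ and $H'=H$, since $\sigma^{2}\rho^{2}\geqslant\delta\kappa\geqslant C_{1}^{2}t^{9}$. Hence $P_{l-1}=T_{\delta\chi}Q$ is positive everywhere, and $[P_{l};L_{l}]=[P_{l-1};L_{l-1}]$.

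At the last step, parts (d) and (c) of Lemma \ref{reglas} express $[P_{1};L_{1}]$ as a value of $P_{1}$ times a product of differences of distinct $a_{j}$. So it is not zero.
\end{demo}

\begin{obse}\label{cauchy}
Suppose that $\psi''(u)>0$, and that $\psi$ is holomorphic on the disc of center $u$ and radius $r$, where it differs from a linear function by at most $A\psi''(u)r^{2}$ for some $A\geqslant1$. By Cauchy's estimates, the second condition in {\rm(\ref{regular})} holds with $\rho=r/A$.
\end{obse}

\begin{demo}[of Theorem \ref{curvas}]
All implied constants depend only on $F$. The set $\Gamma$ is a semialgebraic analytic curve, closed in the quadrant, with finitely many components.

Suppose first that a component of $\operatorname{Log}\Gamma$ is a line; this is excluded in part 2. Along it, $f$ is a sum of exponentials whose frequencies are a linear form in the $\omega_{i}$. We put this form in $\mathcal{L}$. The frequencies are then distinct, and Descartes' rule gives at most $t-1$ zeroes.

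On the other components, the curvature of $\operatorname{Log}\Gamma$ vanishes on a discrete semialgebraic subset of $\Gamma$, hence at finitely many points. We cover these components by finitely many arcs of three kinds, chosen independently of $f$. Each arc adds at most two forms to $\mathcal{L}$ and carries $O(t)$ zeroes.

\smallskip

\emph{The ends.} Outside a compact subset of the quadrant, the curve consists of finitely many branches
$$x=w^{p}h_{1}(w),\qquad y=w^{q}h_{2}(w),\qquad0<w<\epsilon,$$
where $(p,q)\in\mathbb{Z}^{2}\setminus\{0\}$ and the $h_{i}$ are analytic with $h_{i}(0)>0$. The function $q\log x-p\log y$ is analytic at $w=0$ and not constant. Subtracting its value at $0$, and changing its sign if necessary, we get a coordinate $u=cw^{m}(1+O(w))$ with $c>0$. Put $\psi=-p\log x-q\log y$. Then
$$\psi(u)=-\gamma\log u+h(u^{1/m}),$$
with $\gamma>0$ and $h$ analytic at $0$.

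For small $u$ we have $\psi''(u)\sim\gamma/u^{2}$, and $\psi$ varies by $O(1)$ on the disc of center $u$ and radius $u/2$. By Remark \ref{cauchy}, condition (\ref{regular}) holds with a fixed $\kappa$ once $\epsilon$ is small. The monomial with exponent $\omega$ is a constant multiple of $e^{au-b\psi}$, where $\omega\mapsto(a,b)$ is an invertible linear map with rational entries. We put in $\mathcal{L}$ a non-zero multiple of $b$ with integer coefficients, and apply Proposition \ref{convexo}.

\smallskip

\emph{Points of non-zero curvature.} Near such a point, one of $\log x$ and $\log y$ is a local coordinate $u$. Up to sign, the other is a function $\psi(u)$ with $\psi''>0$. By Remark \ref{cauchy}, Proposition \ref{convexo} applies on a small arc, and $\pm b$ is a coordinate form, which we put in $\mathcal{L}$. By compactness, this completes the proof of part 2.

\smallskip

\emph{Points of zero curvature.} In suitable affine coordinates $(u,v)$, the curve $\operatorname{Log}\Gamma$ is given near such a point by $v=\psi(u)=u^{m}(1+O(u))$, with $m\geqslant3$ and $|u|<\epsilon$. The terms of $f$ are multiples of $e^{a_{i}u-b_{i}\psi(u)}$, where $a_{i}$ and $b_{i}$ are linear forms in $\omega_{i}$. We put both forms in $\mathcal{L}$. Note that $b_{i}=O(D)$. Take $\epsilon$ small and set $u_{1}=\frac{\epsilon}{2}D^{-3/(5m)}$.

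On each of the two intervals $u_{1}<|u|<\epsilon$, one of $\pm\psi$ is convex. Remark \ref{cauchy}, with $r=|u|/2$, shows that it satisfies (\ref{regular}) with $\kappa$ a constant multiple of $u_{1}^{m}$, that is, of $D^{-3/5}$. For $K$ large, Proposition \ref{convexo} gives at most $2t-2$ zeroes on each of these intervals.

Finally let $|u_{0}|\leqslant u_{1}$ and $u=u_{0}+z$. The $i$-th term is a multiple of $e^{\lambda_{i}z}U_{i}(z)$, where
$$\lambda_{i}=a_{i}-b_{i}\psi'(u_{0})=a_{i}+O(D^{3/5}),\qquad U_{i}(z)=\exp O(D|z|^{2})$$
for $z$ in a fixed disc. Here we used $Du_{1}^{m-1}=O(D^{3/5})$, which holds because $m\geqslant3$. The coefficient of $z^{k}$ in $U_{i}$ therefore has modulus at most $(K'\sqrt{D})^{k}$, with $K'$ depending only on $F$. For $K$ large, the $\lambda_{i}$ are at least $\tau=Kt^{9}D^{3/5}/2$ apart.

The Wronskian at $z=0$ of the first $n$ functions $e^{\lambda_{i}z}U_{i}(z)$ is $W=\bigl(U_{1}(\partial_{1})\cdots U_{n}(\partial_{n})\Delta\bigr)(\lambda)$. As a series in $s$, the product
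$$\frac{\Delta(\lambda+s)}{\Delta(\lambda)}=\prod_{i<j}\Bigl(1+\frac{s_{j}-s_{i}}{\lambda_{j}-\lambda_{i}}\Bigr)$$
is majorized by $\exp\bigl(t(s_{1}+\cdots+s_{n})/\tau\bigr)$. Hence $|\partial^{k}\Delta(\lambda)|\leqslant(t/\tau)^{|k|}|\Delta(\lambda)|$ for every multi-index $k$, and
$$\Bigl|\frac{W}{\Delta(\lambda)}-1\Bigr|\leqslant\Bigl(1-\frac{K't\sqrt{D}}{\tau}\Bigr)^{-t}-1<1$$
for $K$ large. So $W\neq0$, and by Theorem \ref{polya} there are at most $t-1$ zeroes with $|u|\leqslant u_{1}$. Adding the contributions of all the arcs proves part 1.
\end{demo}

\end{document}
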